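\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{A short construction of unbounded wandering domains with prescribed shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
U\v{c}akar proved that the interior components of a uniformly accessible closed subset of a strip are escaping, or oscillating, wandering domains of an entire function whose iterates are univalent on them and preserve unboundedness. We give a short proof in which one induction covers both cases. Each step of the induction cancels the error accumulated so far, so all the sets on which we approximate can be chosen in advance. The argument also works under a weaker accessibility assumption.
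\end{abstract}

\maketitle

\section{Introduction}

The \emph{Fatou set} of an entire function $f$ is the largest open set on which the iterates $f^n$ form a normal family, and its complement is the \emph{Julia set} $J(f)$. Both sets are invariant under $f$; see~\cite{Bergweiler} for background. A component $\Omega$ of the Fatou set is a \emph{wandering domain} if the sets $f^n(\Omega)$ are pairwise disjoint. It is \emph{escaping} if $f^n \to \infty$ on $\Omega$, and \emph{oscillating} if the limit functions of the iterates on $\Omega$ include both $\infty$ and a finite constant.

Wandering domains were discovered by Baker~\cite{Baker}. Eremenko and Lyubich~\cite{EL} brought approximation theory into the subject and used it to find oscillating ones. More recently, the same method has been used to prescribe their shape. Boc~Thaler~\cite{BT} realized every bounded domain that is the interior of its closure and whose closure does not separate the plane. Mart\'i-Pete, Rempe and Waterman~\cite{MRW} realized the interior components of any non-separating compact set, and indicated how to realize a half-strip, see also~\cite{MRWnote}.

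U\v{c}akar~\cite{U} obtained a general result for unbounded sets. He calls a closed set $F$ \emph{uniformly accessible} if, for some $\rho>0$, each component of $\C\setminus F$ contains the $\rho$-neighbourhood of a simple curve tending to infinity. The following statement combines Theorems~1 and~2 of~\cite{U}.

\begin{theorem}[U\v{c}akar]\label{thm:ucakar}
Let $F$ be a uniformly accessible closed subset of the strip $[0,1]\times\R$, at positive distance from the boundary of the strip. Then the components of $\mathring F$ are escaping wandering domains of some entire function, and oscillating wandering domains of another. In both cases the iterates are univalent on $\mathring F$, and all forward images of an unbounded component of $\mathring F$ are unbounded.
\end{theorem}

The purpose of this paper is to give a simpler proof. Let us first recall the scheme common to~\cite{BT,MRW,U}. The function is a limit of entire functions $f_n$. At the $n$-th step, the set $F$ has been carried to a part of the plane where the function is still free to be chosen. There one approximates a model map which sends the image of $F$ onwards, and sends the image of a point $p_n\notin F$ somewhere else. If the points $p_n$ accumulate on all of $\partial F$, then $\partial F$ lies in the Julia set.

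In~\cite{U} the model maps are affine. The errors therefore accumulate, and each approximation has to be made near a distorted copy of $F$. Most of the work goes into showing that injectivity and uniform accessibility survive the distortion, and into surrounding the distorted copy by a set suitable for approximation. The oscillating case needs a second, longer induction.

We avoid this by composing the model map with the \emph{inverse} of the iterate that brought $F$ to its present position. This cancels the accumulated error exactly, so the next copy of $F$ is as close to a translate of $F$ as we wish. As a consequence, we only approximate on translates of sets that are fixed before the induction starts, and no topological property has to be carried through the induction. Injectivity need not be carried through it either, since it is automatic in the limit. Finally, our functions are close to $z\mapsto 10z$ outside a sequence of strips. To pass from the escaping to the oscillating case, we just compose the model map with a few inverse branches of this expansion.

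The proof gives slightly more than Theorem~\ref{thm:ucakar}.

\begin{theorem}\label{thm:main}
Let $F$ be a closed subset of the strip $[0,1]\times\R$, at positive distance from the boundary of the strip. Assume that
\begin{equation}\label{eq:access}\tag{$*$}
\text{every point of $\C\setminus F$ is the start of a curve to infinity $\gamma$ with $\dist(\gamma,F)>0$.}
\end{equation}
Then the components of $\mathring F$ are escaping wandering domains of some entire function $f$, and oscillating wandering domains of another. In both cases $\partial F\subseteq J(f)$, and every iterate of $f$ is injective on $F$ and maps unbounded subsets of $F$ to unbounded sets.
\end{theorem}

A uniformly accessible set satisfies~\eqref{eq:access}: join the given point, within its component of $\C\setminus F$, to the curve provided by the definition. Hence Theorem~\ref{thm:main} contains Theorem~\ref{thm:ucakar}.

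\begin{remark}
Condition~\eqref{eq:access} is strictly weaker than uniform accessibility. It holds for $F=K\times\R$ whenever $K\subseteq(0,1)$ is compact, but this set is not uniformly accessible if $\R\setminus K$ has infinitely many components.
\end{remark}

Besides the general scheme, we take from~\cite{MRW} the idea of producing oscillation by pulling back along a chain of expanding strips, and Lemma~\ref{lem:control} is a variant of~\cite[Lemma~2.5]{MRW}. For compact sets, Evdoridou, Mart\'i-Pete and Rempe~\cite[Theorem~1.8]{EMR} have shown that iterates can follow prescribed univalent maps with arbitrarily small errors. Property~(a) in our proof is an estimate of this kind on an unbounded set. None of these results is assumed here. Apart from basic complex analysis, we use only Arakelian's theorem.

\subsection*{Structure of the paper}
Section~\ref{sec:approx} recalls Arakelian's theorem and proves three short lemmas. In Section~\ref{sec:proof} we choose the approximation sets and prove Theorem~\ref{thm:main}.

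\subsection*{Notation}
We follow~\cite{U} in writing $\mathring A$ for the interior of a set $A$, $D(z,r)$ for a closed disc, $\norm{f}_A=\sup_A\abs f$, and
\[A[r]=\set{z\in\C \mid \dist(z,A)<r}.\]
Note that $(A[r])[s]=A[r+s]$. A \emph{curve to infinity} is a continuous map $\gamma\colon[0,\infty)\to\C$ with $\gamma(t)\to\infty$ as $t\to\infty$, or the image of such a map. A \emph{tube} is a set $\gamma[r]$, where $\gamma$ is a curve to infinity and $r>0$.

\section{Approximation tools}\label{sec:approx}

A closed set $X\subseteq\C$ is called \emph{Arakelian} if $(\C\setminus X)\cup\set{\infty}$ is connected and locally connected at $\infty$. The following theorem is proved in~\cite{Arakelian}, see also~\cite[Chapter~IV]{Gaier}.

\begin{theorem}[Arakelian]\label{thm:arakelian}
If $X$ is Arakelian, then every function that is continuous on $X$ and holomorphic on $\mathring X$ is a uniform limit on $X$ of entire functions.
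\end{theorem}

We need only one kind of Arakelian set.

\begin{lemma}\label{lem:tubes}
If $W$ is a finite union of tubes and $B\subseteq W$ is a closed disc, then $(\C\setminus W)\cup B$ is Arakelian.
\end{lemma}

\begin{proof}
Each component of $W$ is an unbounded domain, and remains one after $B$ is removed. So $(W\setminus B)\cup\set\infty$ is connected. Write $W=\bigcup_j\gamma_j[s_j]$ and put
\[W_\tau=\set\infty\cup\bigcup_j\gamma_j([\tau,\infty))[s_j].\]
The set $W_\tau$ is connected, $W\setminus W_\tau$ is bounded, and $W_\tau$ avoids any given disc once $\tau$ is large. Hence the sets $W_\tau$ with $\tau$ large form a basis of connected neighbourhoods of $\infty$ in $(W\setminus B)\cup\set\infty$.
\end{proof}

The next lemma, a standard use of Rouch\'e's theorem, supplies our inverse maps.

\begin{lemma}\label{lem:inverse}
Let $A[2r]\subseteq U\subseteq\C$, and let $G$ be an entire function with $\abs{G(z)-z}<r$ on $U$. Then every $w\in A[r]$ has exactly one preimage $H(w)$ in $U$. The function $H$ is holomorphic on $A[r]$ and satisfies $\abs{H(w)-w}<r$.
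\end{lemma}

\begin{proof}
Any preimage of $w$ in $U$ lies in the interior of $D(w,r)\subseteq U$. On the boundary of this disc we have $\abs{G(z)-z}<\abs{z-w}$. By Rouch\'e's theorem, $G-w$ has exactly one zero in the disc, and it is simple. By uniqueness, $H$ agrees near $w$ with the local inverse of $G$ at this zero.
\end{proof}

Finally, we need to know that finitely many iterates are stable under approximation, also on unbounded sets.

\begin{definition}
Let $h$ be a function defined on $Z\subseteq\C$. We say that $h$ \emph{controls a set $U$ for $N$ steps in $Z$} if there is $s>0$ such that, for $0\le k<N$, the set $h^k(U)[s]$ lies in $Z$ and $h$ is holomorphic with bounded derivative on it.
\end{definition}

\begin{lemma}\label{lem:control}
Suppose that $h$ controls $U$ for $N$ steps in $Z$, and let $\eta>0$. If $\varepsilon>0$ is small enough, then every entire function $g$ with $\norm{g-h}_Z\le\varepsilon$ also controls $U$ for $N$ steps in $Z$, and $\norm{g^k-h^k}_U<\eta$ for $0\le k\le N$.
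\end{lemma}

\begin{proof}
Let $M$ bound $\abs{h'}$ on the sets $h^k(U)[s]$, $k<N$, and put $e_k=\norm{g^k-h^k}_U$. We have $e_0=0$. If $k<N$ and $e_k<s$, then integrating $h'$ along the segment from $h^k(z)$ to $g^k(z)$ gives $e_{k+1}\le Me_k+\varepsilon$. So for small $\varepsilon$ we have $e_k<\min\set{\eta,s/3}$ for all $k\le N$. For $k<N$ it follows that $g^k(U)[s/3]\subseteq h^k(U)[2s/3]\subseteq Z$, and Cauchy's estimate for $g-h$ gives $\abs{g'}\le M+3\varepsilon/s$ on this set.
\end{proof}

\section{Realizing a closed subset of a strip}\label{sec:proof}

Let $F$ be as in Theorem~\ref{thm:main}. We may assume that $F$ is non-empty and, after conjugating by a translation, that
\[F\subseteq S=(3,4)\times\R,\qquad \dist(F,\partial S)>0.\]
We begin by choosing the approximation sets. This is the only place where~\eqref{eq:access} is used.

\begin{lemma}\label{lem:sets}
For $n\ge0$ there are sets $F\subseteq U_n\subseteq S$, points $p_n\in U_n$, numbers $0<r_n\le2^{-n-3}$ and closed sets $A_n$, $O_n$ with the following properties.
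\begin{enumerate}
\item $U_{n+1}[2r_n]\subseteq A_n$ and $A_n[2r_n]\subseteq U_n$.
\item The sets $O_n$, $A_n$ and $B_n=D(p_n,r_n)$ are pairwise disjoint, their union is Arakelian, and $O_n$ contains $\C\setminus S[1]$.
\item Every point of $\partial F$ is the limit of a subsequence of $(p_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a sequence $(b_n)$ in $\partial F$ that has every point of $\partial F$ as a subsequential limit. Starting with $V_0=\partial S$, we define sets $V_n\supseteq\partial S$ with $\dist(F,V_n)>0$.

Given $V_n$, put $U_n=S\setminus V_n$. This is a neighbourhood of $F$, so there is a point $p_n\in U_n\setminus F$ with $\abs{p_n-b_n}<2^{-n}$. This ensures~(3). By~\eqref{eq:access}, there is a curve to infinity $\gamma_n$ that starts at $p_n$ and has positive distance from $F$. We may assume that $\gamma_n\subseteq\overline S$: if the curve meets $\partial S$, continue it vertically from the first point where it does so. Put $\Gamma_n=V_n\cup\gamma_n$, choose $0<r_n\le2^{-n-3}$ with $4r_n<\dist(F,\Gamma_n)$, and define
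\[V_{n+1}=\Gamma_n[4r_n],\qquad A_n=S\setminus\Gamma_n[2r_n],\qquad O_n=(\C\setminus S)\setminus\Gamma_n[2r_n].\]

Since $\partial S\subseteq\Gamma_n$, the sets $A_n$ and $O_n$ are closed, and (1) follows from the triangle inequality. Since $\sum_n4r_n\le1$, all the sets $V_n$ lie in $S[1]$, so $O_n\supseteq\C\setminus S[1]$. Finally, $V_0$ is a union of four rays, so by induction $\Gamma_n[2r_n]$ is a finite union of tubes. It contains $B_n$, and its complement is $O_n\cup A_n$. Lemma~\ref{lem:tubes} now gives~(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\ge0$ we put $t_n=10^n-1$ and
\[T_n=[10^n+1,\,10^n+4]\times\R,\qquad
\Sigma_n=\left(10^n-\tfrac12,\,10^n+\tfrac12\right)\times\R,\qquad
P_n=\set{\re z<10^n}.\]
Let $T=\bigcup_nT_n$. Observe that $S[1]+t_n\subseteq T_n\subseteq P_{n+1}\setminus P_n$ and that $\Sigma_n[1/2]\subseteq P_{n+1}\setminus T$. The set $F$ will visit the strips $T_n$ in order, and between $T_n$ and $T_{n+1}$ it will spend $m_n$ steps in the strips $\Sigma_j$, where
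\[m_n=0\ \text{ in the escaping case},\qquad m_n=n+1\ \text{ in the oscillating case}.\]
Accordingly, put $N_0=0$ and $N_{n+1}=N_n+m_n+1$. With $p_n$ and $r_n$ as in Lemma~\ref{lem:sets}, we will find an entire function $f$ such that, for all $n\ge0$ and $z\in F$,
\begin{enumerate}[\indent(a)]
\item $\abs{f^{N_n}(z)-(z+t_n)}<r_n$,
\item $\abs{f^{N_{n+1}-i}(z)-10^{-i}(z+t_{n+1})}<1/2$ for $0\le i\le m_n$,
\item $f^{N_n+1}(p_n)\in D(-2,1)$.
\end{enumerate}

Let us first see that these properties imply the theorem. Suppose that $f^k(z)=f^k(w)$ with $z,w\in F$. Then (a) gives $\abs{z-w}<2r_n$ for all large $n$, so $z=w$. If $E\subseteq F$ is unbounded, then $f^{N_n}(E)$ is unbounded by (a). Hence so is $f^k(E)$ for every $k\le N_n$, because entire functions map bounded sets to bounded sets.

By (b), all iterates map $F$ into the right half-plane. So $\mathring F$ lies in the Fatou set by Montel's theorem. The disc $D(-2,1)$ has positive spherical distance from that half-plane. By (c) and Lemma~\ref{lem:sets}(3), the iterates are therefore not equicontinuous at any point of $\partial F$. Thus $\partial F\subseteq J(f)$, and each component $\Omega$ of $\mathring F$ is a Fatou component.

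Let $\Omega_k$ be the Fatou component containing $f^k(\Omega)$. By (a), the set $f^{N_n}(\overline\Omega)$ is closed, so the boundary of the domain $f^{N_n}(\Omega)$ lies in $f^{N_n}(\partial\Omega)\subseteq J(f)$. Hence $\Omega_{N_n}=f^{N_n}(\Omega)\subseteq T_n$, and the sequence $(\Omega_k)$ takes infinitely many values. A repetition would make this sequence eventually periodic, so $\Omega$ is wandering. In the escaping case $N_n=n$, and $f^n\to\infty$ on $\Omega$ by (a). In the oscillating case we still have $f^{N_n}\to\infty$, while (b) with $i=n+1$ shows that $(f^{N_n+1})$ is locally bounded on $\Omega$. So there is also a finite limit function. It is constant, since otherwise the images of $\Omega$ would overlap by Hurwitz's theorem.

It remains to construct $f$. It will be the limit of entire functions $f_n$ such that
\begin{enumerate}
\item $\abs{f_n(z)-10z}\le1-2^{-n}$ for $z\notin T$,
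\item $\abs{f_n^{N_n}(z)-(z+t_n)}<r_n$ for $z\in U_n$,
\item $f_n$ controls $U_n$ for $N_n$ steps in $P_n$.
\end{enumerate}

\subsection*{The base case:}
Since $N_0=t_0=0$, we can take $f_0(z)=10z$. We also put $\varepsilon_{-1}=1$.

\subsection*{The inductive step:}
Suppose that $f_n$ and $\varepsilon_{n-1}$ are given. We use Lemma~\ref{lem:inverse} twice. First, by~(2), it applies to $G=f_n^{N_n}-t_n$ with $A=A_n$, $U=U_n$ and $r=r_n$. We obtain an inverse branch
\[H\colon A_n[r_n]\to U_n\subseteq S,\qquad \abs{H(w)-w}<r_n.\]
Second, by~(1), it applies to $f_n/10$ with $A=\bigcup_j\Sigma_j$, $U=\C\setminus T$ and $r=1/10$. Evaluating the resulting inverse at $w/10$, we obtain a holomorphic function $\psi$ on the strips $\set{\abs{\re w-10^{j+1}}<4}$, $j\ge0$, with
\[f_n(\psi(w))=w,\qquad\abs{\psi(w)-w/10}<1/10.\]
The $j$-th of these strips contains both $S+t_{j+1}$ and $\Sigma_{j+1}$, and $\psi$ maps it into $\Sigma_j$. Hence, for $w\in S+t_{n+1}$ and $1\le i\le n+1$,
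\begin{equation}\label{eq:psi}\tag{I}
\psi^i(w)\in\Sigma_{n+1-i}\qquad\text{and}\qquad\abs{\psi^i(w)-10^{-i}w}<1/9.
\end{equation}

We define the model map $h_n$ on the Arakelian set $X_n=(O_n\cup A_n\cup B_n)+t_n$ by
\[h_n(w+t_n)=\begin{cases}
f_n(w+t_n), & w\in O_n,\\
\psi^{m_n}\bigl(H(w)+t_{n+1}\bigr), & w\in A_n,\\
-2, & w\in B_n.
\end{cases}\]
The three pieces are disjoint and closed, so $h_n$ is continuous on $X_n$ and holomorphic in its interior. By Lemma~\ref{lem:sets}(2), it is defined and equal to $f_n$ everywhere outside $T_n$, and the last two pieces lie in $T_n$. Put $Z_n=X_n\cap P_{n+1}$. We claim that $h_n$ controls $U_{n+1}$ for $N_{n+1}$ steps in $Z_n$, and that
\begin{equation}\label{eq:exact}\tag{II}
h_n^{N_{n+1}-i}(z)=\psi^i(z+t_{n+1})\qquad\text{for $z\in U_{n+1}$ and $0\le i\le m_n$.}
\end{equation}
To see this, we follow the orbit of $U_{n+1}$.
\begin{itemize}
\item \emph{The first $N_n$ steps.} We have $h_n=f_n$ on $P_n\subseteq Z_n$. By~(3), the map $h_n$ controls $U_n\supseteq U_{n+1}$ for $N_n$ steps in $Z_n$, and $h_n^{N_n}=G+t_n$ on $U_n$.
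\item \emph{The next step.} By (2) and Lemma~\ref{lem:sets}(1), we have $G(U_{n+1})[r_n]\subseteq A_n$. The middle formula in the definition of $h_n$ is holomorphic on $A_n[r_n]$, and there it differs by less than $1$ from the affine map $w\mapsto10^{-m_n}(w+t_{n+1})$. By Cauchy's estimate, its derivative is bounded on $A_n$, so this step is controlled. Since $H(G(z))=z$ for $z\in U_{n+1}$, we get~\eqref{eq:exact} for $i=m_n$.
\item \emph{The last $m_n$ steps.} By~\eqref{eq:psi}, these start in the strips $\Sigma_j$ with $j\le n$. On $\Sigma_j[1/2]\subseteq Z_n\setminus T$ we have $h_n=f_n$, so each step undoes one application of $\psi$. By (1) and Cauchy's estimate, $h_n'$ is bounded on $\Sigma_j[1/4]$. This proves the claim.
\end{itemize}
The point $p_n\in U_n$ is also controlled for the first $N_n$ steps, after which it lies in the interior of $B_n+t_n$ by~(2). So $h_n$ controls $\set{p_n}$ for $N_n+1$ steps in $Z_n$, and $h_n^{N_n+1}(p_n)=-2$.

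By Lemma~\ref{lem:control}, we can choose $0<\varepsilon_n\le\varepsilon_{n-1}/2$ so that every entire function $g$ with $\norm{g-h_n}_{Z_n}\le2\varepsilon_n$ has the following properties:
\begin{enumerate}[\indent(i)]
\item $g$ controls $U_{n+1}$ for $N_{n+1}$ steps in $Z_n\subseteq P_{n+1}$,
\item $\abs{g^{N_{n+1}-i}(z)-\psi^i(z+t_{n+1})}<r_{n+1}$ for $z\in U_{n+1}$ and $0\le i\le m_n$,
\item $g^{N_n+1}(p_n)\in D(-2,1)$.
\end{enumerate}
Theorem~\ref{thm:arakelian} gives an entire function $f_{n+1}$ with $\norm{f_{n+1}-h_n}_{X_n}\le\varepsilon_n$. It satisfies (1) because $\varepsilon_n\le2^{-n-1}$, it satisfies (2) by (ii) with $i=0$, and it satisfies (3) by (i). This completes the induction.

\subsection*{Verification:}
Since $h_n=f_n$ on $P_n$, we have $\norm{f_{n+1}-f_n}_{P_n}\le\varepsilon_n$. The half-planes $P_n$ increase to $\C$, so the functions $f_n$ converge locally uniformly to an entire function $f$. As $Z_n\subseteq P_j$ for $j>n$, we obtain
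\[\norm{f-h_n}_{Z_n}\le\varepsilon_n+\sum_{j>n}\varepsilon_j\le2\varepsilon_n.\]
Thus (ii) and (iii) hold with $g=f$ for every $n$. Property (a) is trivial for $n=0$, and otherwise it follows from (ii) with $i=0$. Property (b) follows from (ii) and~\eqref{eq:psi}, since $r_{n+1}+1/9<1/2$. Property (c) is (iii).
\end{proof}

\end{document}
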